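\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{{\bf R}}
\newcommand{\mA}{{\bf A}}
\newcommand{\mB}{{\bf B}}
\newcommand{\lA}{\mathcal A}
\newcommand{\lB}{\mathcal B}
\newcommand{\lE}{\mathcal E}
\newcommand{\lF}{\mathcal F}
\newcommand{\lH}{\mathcal H}
\newcommand{\eps}{\varepsilon}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Om}{\overline\Omega}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[PDEs averaged over a continuous parameter]{Observation and Control of Partial Differential Equations Averaged over a Continuous Parameter}
\author{Claude}
\date{Autonomous unpublished manuscript}

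\begin{abstract}
We study averages of solutions to wave, Schr\"odinger and heat equations whose coefficients depend both on the position and on a random parameter, so that the operators involved need not commute. Suppose that the dependence on the parameter is affine and monotone on the observation region, and that the law gives mass of order $r^\alpha$ to the $r$-neighbourhood of one end of its support. If the wave equation at that end is observable, then so is the average, with a loss of $\alpha$ derivatives, and this exponent is optimal. A corresponding estimate holds for the Schr\"odinger equation. For the heat equation the answer is the opposite one: for generic smooth coefficients and laws with infinite support, no non-zero initial state can be driven to zero in average by a localised control.
\end{abstract}

\subjclass[2020]{93B05, 93B07, 93C20, 35R60}
\keywords{averaged control, continuous parameter, observability, null controllability}

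\maketitle

\section{Introduction}

Averaged control, introduced by Zuazua \cite{Z1}, deals with systems that depend on an unknown parameter $\nu$ with a known law $\mu$. One looks for a single control steering the mean $\bar y=\int y_\nu\,d\mu(\nu)$ to a given target. By duality, this amounts to recovering the common data of the adjoint equations from a local measurement of the mean of their solutions.

Finite families of wave equations with separated velocities were studied in \cite{LZ,Z2,Niu}. Lazar \cite{L} allowed countably many components and obtained observability up to a compact term, provided that a gap separates the characteristic set of the leading component from all the others. A continuous parameter leaves no such gap, and we know of observability inequalities in only two situations. Loh\'eac and Zuazua \cite{LoZ} treat small perturbations of a Dirac mass. The other results concern multiples $\nu\lA$ of a fixed operator, for which the mean is explicit in a common basis of eigenfunctions \cite{LuZ,CGM,BZ,BE}; see also \cite{LoZ,Z2}. In particular, L\"u and Zuazua \cite{LuZ} proved that the heat equation with a uniformly distributed constant diffusivity is null controllable in average from any open set. For waves, even the uniform law is poorly understood \cite{AC}. The problem of coefficients depending on both $x$ and a continuous parameter, as in
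\begin{equation}\label{question}
\partial_t^k+c(x,\nu)\lA ,
\end{equation}
was raised in \cite[Section 4]{L}. It is the subject of this paper.

For the wave equation our answer is positive. We assume that the coefficients are affine and monotone in $\nu\in[0,1]$ on the observation region $\omega$. Elsewhere they only have to be Lipschitz in $\nu$. Averaged unique continuation then holds for every law (Theorem \ref{uc}). If $\mu([0,r])\asymp r^\alpha$ and the single equation with $\nu=0$ is observable, then the average is observable in any larger time, with a loss of $\alpha$ derivatives and without a compact term (Theorem \ref{strong}). For the uniform law this gives exact averaged controllability in $(H^2\cap H^1_0)\times H^1_0$ by $L^2$ controls, under the geometric control condition for one of the two extreme velocities. The Schr\"odinger equation is then exactly controllable in average in any time (Theorem \ref{schr}).

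For the heat equation the answer is negative (Theorem \ref{heat}). Consider the conductivity $a_0(x)+\nu b(x)$, with a generic smooth $b>0$ and any law of infinite support. If the control leaves out a ball, however small, then no non-zero state can be driven to zero in average. The same holds for \eqref{question} with $k=1$ and generic $c$. Thus the theorem of L\"u and Zuazua is destroyed by arbitrarily small smooth perturbations. Moreover, Russell's principle \cite{Rus}, by which controllability of waves implies null controllability of heat, fails for averages. A negative result for a different random heat equation, driven by It\^o noise, was recently given in \cite{HL}.

The H-measures used in \cite{LZ,L} register only the leading order of a sequence, whereas here the average is smaller than its components by a power of the frequency. We use instead that an affine family of wave operators becomes elliptic in space-time when the parameter is continued beyond its range. This yields local filters which extract from the average the components near the end of the support of $\mu$. Several ingredients are classical. The uniqueness argument is akin to anti-locality \cite{SG}, compact terms are removed as in \cite{BLR}, and the time scale used for the Schr\"odinger equation is that of Lebeau \cite{Leb}. For the heat equation we show that, generically, controlling the average forces one to control every component, and that the latter is impossible.

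Section \ref{sec-wave} deals with the wave equation, Section \ref{sec-schr} with the Schr\"odinger equation and Section \ref{sec-heat} with the heat equation. The last section lists the questions that remain open.

\section{Observation of the wave equation with a distributed parameter}\label{sec-wave}

\subsection{Averaged unique continuation}

Throughout, $\Omega\subset\R^d$ is a bounded connected open set with smooth boundary, $\mu$ is a Borel probability measure on $[0,1]$, and a bar over a function denotes its average with respect to $\mu$. We consider the system
\begin{equation}\label{wave}
\begin{split}
P_\nu u_\nu=m_\nu(x)\partial_{tt}u_\nu-\dv(\mA_\nu(x)\nabla u_\nu)&=0,\qquad (t,x)\in\R\times\Omega,\\
u_\nu&=0,\qquad (t,x)\in\R\times\partial\Omega,\\
m_\nu u_\nu(0)=\beta_0,\qquad m_\nu\partial_tu_\nu(0)&=\beta_1 .
\end{split}
\end{equation}
Here $m_\nu>0$ and $\mA_\nu$ is real, symmetric and positive definite on $\Om$. The map $\nu\mapsto(m_\nu,\mA_\nu)$ is Lipschitz from $[0,1]$ to $C^3(\Om)$.

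Put $\lA_\nu=-\dv(\mA_\nu\nabla)$ and $\Lambda_\nu=m_\nu^{-1}\lA_\nu$, a positive self-adjoint operator in $L^2(m_\nu dx)$ with domain $H^2\cap H_0^1$. For $s\ge0$ let $X^s=D(\Lambda_0^{s/2})$, let $X^{-s}$ be its dual with pivot space $L^2(\Omega)$, and set $\lE^{-s}=X^{-s}\times X^{-s-1}$. For $|s|\le 2$ any $\Lambda_\nu$ defines the same space $X^s$, with uniformly equivalent norms. For $\beta=(\beta_0,\beta_1)\in X^{-2}\times X^{-2}$ the solution of \eqref{wave} is
$$
u_\nu(t)=\cos(t\sqrt{\Lambda_\nu})\,m_\nu^{-1}\beta_0+\Lambda_\nu^{-1/2}\sin(t\sqrt{\Lambda_\nu})\,m_\nu^{-1}\beta_1 .
$$
It is the second time derivative of a function which is bounded in $L^2(\Omega)$, uniformly in $t$ and $\nu$. Its convolution in time with a test function is a solution of finite energy. This convolution depends continuously on $\nu$, by the norm continuity of the resolvent of $\Lambda_\nu$.

The observation region is an open set $\omega\subset\R^d$ which meets $\Omega$ and may cross $\partial\Omega$. Equations and norms on such a set always refer to its intersection with $\Omega$. Our structural assumption is the following one.
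\begin{itemize}
\item[(S)] On the closure of $\omega\cap\Omega$ we have $P_\nu=P_0+\nu(P_1-P_0)$. Moreover, for some $K\in\R$ the principal symbol of $P_K:=P_0+K(P_1-P_0)$ is a definite quadratic form in $(\tau,\xi)$, of constant sign, on that set.
\end{itemize}
It holds, with $|K|$ large, in the two basic cases:
\begin{itemize}
\item[a)] $m_\nu=m_0$ and $\mA_\nu=\mA_0+\nu\mB$ on $\omega$, with $\mB$ uniformly positive (or negative) definite;
\item[b)] $\mA_\nu=\mA_0$ and $m_\nu=m_0+\nu n$ on $\omega$, with $\inf_\omega n>0$ (or $\sup_\omega n<0$). This is \eqref{question} with $k=2$ and $c=1/m_\nu$.
\end{itemize}

Necessarily $K\notin[0,1]$. Gluing $\pm P_K$ to $-\Delta_{t,x}$ by a cut-off in $x$, we get an operator $E$ in divergence form on $\R\times\Omega$ which equals $\pm P_K$ on $\omega$. Its coefficient matrix is symmetric, uniformly positive definite, of class $C^3$ and independent of $t$. On $\omega$ we have $KP_\nu=(K-\nu)P_0+\nu P_K$. Hence, for one of the two choices $F=\pm P_0$, all solutions of $P_\nu v=0$ satisfy
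\begin{equation}\label{pencil}
Fv=\ell(\nu)Ev\quad\text{in }\R\times\omega,\qquad\text{where}\quad \ell(\nu)=\frac{\nu}{|K-\nu|}.
\end{equation}
The function $\ell$ is strictly increasing and comparable to $\nu$. We fix $\rho\ge2\ell(1)$ so large that the coefficient matrices satisfy $-\frac\rho2E\le F\le\frac\rho2E$.

\begin{lemma}\label{analytic}
Let $Q'\Subset Q$ be open subsets of $\R^{1+d}$ and let $|\zeta|\ge\rho$. Suppose that $w\in H^1(Q)$ vanishes on $\R\times\partial\Omega$ and solves $(\zeta E-F)w=0$ in $Q$. Then, with $C_0$ independent of $\zeta$ and $k$,
$$
\|\partial_t^kw\|_{L^2(Q')}\le(C_0k)^k\|w\|_{L^2(Q)},\qquad k\ge1 .
$$
\end{lemma}

\begin{proof}
The real part of the form of $E-\zeta^{-1}F$ is at least $E/2$. Testing with $\theta^2w$ gives the Caccioppoli inequality $\|\theta\nabla_{t,x}w\|_{L^2}\le C\|w\nabla_{t,x}\theta\|_{L^2}$ for real $\theta\in C_c^\infty(Q)$. The equation is invariant under time translations, so by difference quotients the same holds for every $\partial_t^jw$. Apply it $k$ times, on nested sets at mutual distance of order $1/k$.
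\end{proof}

\begin{theorem}\label{uc}
Assume {\rm (S)}. Let $\mu$ be arbitrary, $T>0$ and $\beta\in X^{-2}\times X^{-2}$. If $\bar u=0$ in $(0,T)\times\omega$, then $u_\nu=0$ in $(0,T)\times\omega$ for every $\nu\in\supp\mu$.
\end{theorem}

\begin{proof}
The average is a $C^1$ function of $t$ with values in $\mathcal D'(\Omega)$. Its Cauchy data are those of $\beta$ multiplied by the positive function $\int m_\nu^{-1}d\mu$. Hence $\beta=0$ in $\omega$. Let $B\Subset\omega\cap\Omega$ be a ball. By finite speed of propagation there is $t_B\in(0,T)$ such that all $u_\nu$ vanish in $(-t_B,t_B)\times B$.

Take $\delta<t_B/2$ and $\varrho\in C_c^\infty(-\delta,\delta)$. Let $v_\nu=\varrho*u_\nu$ be the convolution in time, and put
$$
S_\zeta=\int\frac{v_\nu}{\zeta-\ell(\nu)}\,d\mu(\nu),\qquad|\zeta|\ge\rho .
$$
By \eqref{pencil}, $(\zeta E-F)S_\zeta=E\bar v=0$ in $(\delta,T-\delta)\times\omega$. By Lemma \ref{analytic}, $S_\zeta$ is an analytic function of $t\in(\delta,T-\delta)$ with values in $L^2(B)$. It vanishes for $t<t_B-\delta$, hence identically. Expanding in powers of $1/\zeta$ we get $\int\ell(\nu)^kv_\nu\,d\mu=0$ in $(\delta,T-\delta)\times B$ for all $k\geq0$. Polynomials in $\ell$ are dense in $C([0,1])$, and $v_\nu$ is continuous in $\nu$. Therefore $v_\nu$ vanishes in that cylinder for all $\nu\in\supp\mu$. Since $B$, $\delta$ and $\varrho$ are arbitrary, the claim follows.
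\end{proof}

\subsection{Separation of the components}

We need a quantitative form of the last theorem, which resolves the parameter on the scale of the wavelength $h$. Fix an open set $\omega_0\Subset\omega$ and open intervals $J_0\Subset J_1\Subset J\Subset(0,T)$, and put $Q_0=J_0\times\omega_0$. Choose $\kappa=\kappa_1(t)\kappa_2(x)\in C_c^\infty(J\times\omega)$ equal to $1$ on an open set $Q_1\Supset J_1\times\omega_0$. For $\eta>0$ let $\mathcal W_\eta$ be the space of functions
$$
\chi(\sigma)=\int e^{ir\sigma}\gamma(r)\,dr,\qquad\gamma\in C_c^\infty(-\eta,\eta).
$$

\begin{lemma}\label{separation}
Assume {\rm (S)}. There is $\eta>0$ such that for every $\chi\in\mathcal W_\eta$ and every $N$ there is a constant $C$ with the following property. Let $0<h\le1$, and let $v_\nu(t)=e^{it\sqrt{\Lambda_\nu}}v_\nu(0)$ be a measurable family. Suppose that $v_\nu(0)$ lies in the spectral subspace $\frac12\le h\sqrt{\Lambda_\nu}\le2$ and that $\|v_\nu(0)\|_{L^2}\le M$. Then
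\begin{equation}\label{sep}
\Big\|\int\chi\Big(\frac{\ell(\nu)}h\Big)v_\nu\,d\mu\Big\|_{L^2(Q_0)}\le Ch\|\partial_t(\kappa\bar v)\|_{L^2(\R\times\Omega)}+Ch^NM .
\end{equation}
\end{lemma}

\begin{proof}
We may assume that $h$ is small. Equip $\lH=H^1_0(\R\times\Omega)$ with the scalar product defined by $E$. Then $L=E^{-1}F$ is self-adjoint on $\lH$, has norm at most $\rho/2$, and commutes with Fourier multipliers in $t$. Let $f(z)=\chi(z/h)$, and let $\Pi$ be the projection onto the time frequencies $|\tau|\le1/(4h)$. The time frequencies of $v_\nu$ lie in $[1/(2h),2/h]$, and $\hat\kappa_1$ decreases rapidly. Hence, uniformly in $\nu$,
\begin{equation}\label{freq}
\|\kappa v_\nu\|_\lH\le CM/h,\qquad\|\Pi(\kappa v_\nu)\|_\lH=O(h^\infty)M .
\end{equation}
By the spectral theorem, the same two bounds hold for
$$
e_\nu=f(L)(\kappa v_\nu)-f(\ell(\nu))\kappa v_\nu .
$$

{\it Step 1: $e_\nu$ is analytic in time on $Q_1$.} By \eqref{pencil}, $g_\nu=(F-\ell(\nu)E)(\kappa v_\nu)$ vanishes in $Q_1$. Cauchy's formula and the resolvent identity give
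$$
e_\nu=\frac1{2\pi i}\oint_{|\zeta|=\rho}\frac{f(\zeta)}{\zeta-\ell(\nu)}\,(\zeta E-F)^{-1}g_\nu\,d\zeta .
$$
On the contour we have $|f(\zeta)|\le Ce^{\eta\rho/h}$. The function $(\zeta E-F)^{-1}g_\nu$ is bounded by $CM/h$ in $\lH$ and solves the homogeneous equation in $Q_1$. By Lemma \ref{analytic},
$$
\|\partial_t^je_\nu\|_{L^2(J_1\times\omega_0)}\le(C_1k)^jD\quad(0\le j\le k),\qquad D=Ce^{\eta\rho/h}M/h ,
$$
where $C_1$ does not depend on $\eta$, $\chi$, $h$ or $k$.

{\it Step 2: $e_\nu$ is negligible on $Q_0$.} After enlarging $C_1$, there are Ehrenpreis cut-offs $\theta_k\in C_c^\infty(J_1)$, equal to $1$ on $J_0$, with $|\theta_k^{(j)}|\le(C_1k)^j$ for $0\le j\le k$ \cite[Section 1.4]{Hor}. Put
$$
c_1=\frac1{16eC_1},\qquad k=\lfloor c_1/h\rfloor,\qquad\eta=\frac{c_1}{2\rho}.
$$
By Leibniz' rule, $\|\partial_t^k(\theta_ke_\nu)\|_{L^2(\R\times\omega_0)}\le(2C_1k)^kD$. So the part of $\theta_ke_\nu$ with frequencies $|\tau|\ge1/(8h)$ has norm at most
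$$
(16hC_1k)^kD\le e^{-k}D\le Ce^{-c_1/(2h)}M/h .
$$
For the remaining frequencies write $e_\nu=\Pi e_\nu+(1-\Pi)e_\nu$. The first term is $O(h^\infty)M$. The second one contributes only through the values of $\hat\theta_k$ on $|\tau|\ge1/(8h)$. As $|\hat\theta_k(\tau)|\le C(C_1k/|\tau|)^k$, the $L^1$ norm of $\hat\theta_k$ on that set is at most $Ce^{-k}/h$, and Young's inequality applies. Thus $\|e_\nu\|_{L^2(Q_0)}=O(h^\infty)M$. Averaging in $\nu$, and writing $w=\kappa\bar v$, we obtain
\begin{equation}\label{filter}
\Big\|\int f(\ell(\nu))v_\nu\,d\mu-f(L)w\Big\|_{L^2(Q_0)}=O(h^\infty)M .
\end{equation}

{\it Step 3: estimate of $f(L)w$.} Let $E_0=-m_0\partial_{tt}+\lA_0$ and $Z=E_0^{-1}E$. The operator $Z$ is bounded on $\lH$ and commutes with $\partial_t$. It is also bounded in the $L^2$ norm, because its transpose $EE_0^{-1}$ is bounded on $L^2$ by elliptic regularity. Since $E_0=P_0-2m_0\partial_{tt}$, we have $w=\pm LZw-2E^{-1}m_0\partial_{tt}Zw$. By iteration,
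$$
w=(\pm L)^NZ^Nw-2\sum_{j=0}^{N-1}(\pm L)^jE^{-1}m_0\partial_{tt}Z^{j+1}w .
$$
Now $\|f(L)L^j\|\le C_jh^j$ and $\|E^{-1}m_0\partial_{tt}Z^{j+1}w\|_\lH\le C_j\|\partial_tw\|_{L^2}$. Therefore
$$
\|f(L)w\|_\lH\le C\|\partial_tw\|_{L^2}+Ch^N\|w\|_\lH .
$$
Finally, $\|f(L)w\|_{L^2}\le\|\Pi f(L)w\|_{L^2}+4h\|\partial_tf(L)w\|_{L^2}$. Together with \eqref{freq} and \eqref{filter} this gives \eqref{sep}.
\end{proof}

Functions in $\mathcal W_\eta$ cannot be concentrated near a point of the line. On a half-line they can, and this is why the end of the support of $\mu$ plays a special role.

\begin{lemma}\label{density}
Let $\eta,\eps,N>0$ and $g\in C_c([0,\infty))$. There is $\chi\in\mathcal W_\eta$ such that $|g(\sigma)-\chi(\sigma)|\le\eps(1+\sigma)^{-N}$ for all $\sigma\ge0$.
\end{lemma}

\begin{proof}
By the Hahn--Banach theorem, it suffices to show that a measure $\pi$ on $[0,\infty)$ which satisfies $\int(1+\sigma)^{-N}d|\pi|<\infty$ and annihilates $\mathcal W_\eta$ is zero. For $\chi\in\mathcal W_{\eta/2}$, the function $z\mapsto\int e^{iz\sigma}\chi(\sigma)\,d\pi(\sigma)$ is holomorphic in the upper half-plane and continuous on its closure. It vanishes on $(-\eta/2,\eta/2)$, hence identically, by the reflection principle. So $\chi\pi=0$. The functions $\chi$ have no common zero, and therefore $\pi=0$.
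\end{proof}

\subsection{Averaged observability}

We add two assumptions, both concerning only the end $\nu=0$.
\begin{itemize}
\item[(O)] There are $\omega_0\Subset\omega$, $T_0>0$ and $C$ such that
$$
\|\beta\|_{\lE^0}^2\le C\int_0^{T_0}\!\!\int_{\omega_0}|u_0|^2\,dx\,dt,\qquad\beta\in\lE^0=L^2\times H^{-1}.
$$
\item[(M)] There are $\alpha\ge0$ and $C$ such that $C^{-1}r^\alpha\le\mu([0,r])\le Cr^\alpha$ for $0<r\le1$.
\end{itemize}
Assumption (O) is the usual observability of one wave equation. In the smooth setting of \cite{BLR} it follows from the geometric control condition. We take $T>T_0$, and choose $J_0$ of length $T_0$. By conservation of energy, (O) holds with the integral taken over $Q_0$.

From now on $h$ runs through $1,\frac12,\frac14,\dots$ Take a real $\psi\in C_c^\infty(\frac12,2)$ with $\sum_h\psi(h\tau)^2=1$ for $\tau\ge1$, and let $\psi_j(\tau)=\tau^j\psi(\tau)$. The solution $u_\nu^h=\psi(hD_t)u_\nu$, where $D_t=-i\partial_t$, is given by
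\begin{equation}\label{piece}
u^h_\nu(t)=\tfrac12e^{it\sqrt{\Lambda_\nu}}\psi(h\sqrt{\Lambda_\nu})\big(m_\nu^{-1}\beta_0-i\Lambda_\nu^{-1/2}m_\nu^{-1}\beta_1\big).
\end{equation}
With $G_\nu=(m_\nu+h^2\lA_\nu)^{-1}$, we put
$$
a_h=\|u_0^h(0)\|_{L^2},\qquad b_h=\|G_0\beta_0\|_{L^2}+h\|G_0\beta_1\|_{L^2}.
$$
Since $(1+y^2)^{-1}\le y^{-s}$ for $y>0$ and $0\le s\le2$, we have
\begin{equation}\label{bh}
b_h\le Ch^{-s}\|\beta\|_{\lE^{-s}}\qquad\text{for }0\le s\le1,\text{ and for }0\le s\le2\text{ if }\beta_1=0 .
\end{equation}

\begin{lemma}\label{dyadic}
Under {\rm (S), (O)} and {\rm (M)}, for all $h$ and $\beta\in X^{-2}\times X^{-2}$,
\begin{equation}\label{dy}
a_h\le Ch^{-\alpha}\sum_{j=1}^2\|\psi_j(hD_t)\bar u\|_{L^2(J\times\omega)}+Chb_h .
\end{equation}
\end{lemma}

\begin{proof}
{\it Step 1: comparison of the components.} Let $Y$ be the space $X^2$ with the norm $\|G_0^{-1}\cdot\|_{L^2}$. This norm is equivalent to $\|\cdot\|_{L^2}+h^2\|\cdot\|_{H^2}$, and $b_h=\|\beta_0\|_{Y'}+h\|\beta_1\|_{Y'}$. All bounds in this step are uniform in $h$. By the resolvent identity, $G_\nu$ is bounded and Lipschitz in $\nu$ as an operator from $L^2$ to $Y$. By symmetry, the same holds from $Y'$ to $L^2$.

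Let $R_\nu=G_\nu m_\nu=(1+h^2\Lambda_\nu)^{-1}$. For $g\in C_c^\infty(0,\infty)$ we can write
$$
g(h^2\Lambda_\nu)m_\nu^{-1}=R_\nu\,\tilde g(R_\nu)\,G_\nu,\qquad\tilde g\in C_c^\infty(0,1).
$$
Duhamel's formula gives $\|e^{irR_\nu}-e^{irR_0}\|\le C|r|\nu$ on $L^2$. By Fourier inversion, $\|\tilde g(R_\nu)-\tilde g(R_0)\|\le C\nu$. So $g(h^2\Lambda_\nu)m_\nu^{-1}$ is bounded from $Y'$ to $Y$, and differs from its value at $\nu=0$ by $O(\nu)$. In view of \eqref{piece}, it follows that $a_h\le Cb_h$, and that $w=u_\nu^h-u_0^h$ satisfies
$$
\|w(0)\|_Y+h\|\partial_tw(0)\|_{L^2}\le C\nu b_h .
$$
Moreover, $P_\nu w=(P_0-P_\nu)u_0^h$ is bounded by $C\nu h^{-2}a_h$ in $L^\infty(\R;L^2)$.

Put $v_\nu=h\partial_tu_\nu^h$ and $\sigma=\ell(\nu)/h$, so that $\nu\le Ch\sigma$. By the above bounds and the energy estimate for $w$, we have $\|v_\nu(0)\|_{L^2}\le Cb_h$ and
\begin{equation}\label{compare}
\|v_\nu-v_0\|_{L^2(Q_0)}\le C\sigma(a_h+hb_h),\qquad\|v_\nu\|_{L^2(Q_0)}\le C(1+\sigma)(a_h+hb_h).
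\end{equation}

{\it Step 2: extraction of $v_0$.} Let $0<\delta,\eps<1$. Take $g$ continuous on $[0,\infty)$, with $1_{[0,\delta]}\le g\le1_{[0,2\delta]}$. With $\eta$ from Lemma \ref{separation}, choose $\chi\in\mathcal W_\eta$ such that $|g-\chi|\le\eps(1+\sigma)^{-\alpha-2}$ on $[0,\infty)$. By (M),
$$
I:=\int g(\sigma)\,d\mu\ge C^{-1}(\delta h)^\alpha,\qquad\int(1+\sigma)^{-\alpha-1}d\mu\le Ch^\alpha .
$$
We write
$$
Iv_0=\int\chi(\sigma)v_\nu\,d\mu+\int(g-\chi)(\sigma)v_\nu\,d\mu+\int g(\sigma)(v_0-v_\nu)\,d\mu .
$$
To the first term we apply Lemma \ref{separation}, with $M=Cb_h$ and $N\ge\alpha+1$. To the other two we apply \eqref{compare}. As (O) gives $a_h\le C\|v_0\|_{L^2(Q_0)}$, we arrive at
$$
a_h\le C_{\delta,\eps}\big(h^{1-\alpha}\|\partial_t(\kappa\bar v)\|_{L^2}+hb_h\big)+C(\eps\delta^{-\alpha}+\delta)(a_h+hb_h),
$$
where $C$ is independent of $\delta$ and $\eps$. Choose first $\delta$ and then $\eps$ so that $C(\eps\delta^{-\alpha}+\delta)\le\frac12$. Since $\bar v=i\psi_1(hD_t)\bar u$ and $h\partial_t\bar v=-\psi_2(hD_t)\bar u$, we get \eqref{dy}.
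\end{proof}

Summing over the frequencies gives first a weak inequality. The norm of $\bar u$ in it is understood to be infinite if $\bar u$ does not belong to the space in question.

\begin{proposition}\label{weak}
Assume {\rm (S), (O)} and {\rm (M)}. Let $T>T_0$ and $0\le s\le\min(\alpha,1)$. Then
\begin{equation}\label{weak-ineq}
\|\beta\|_{\lE^{-s}}\le C\big(\|\bar u\|_{H^{\alpha-s}(0,T;L^2(\omega))}+\|\beta\|_{\lE^{-s-1}}\big),\qquad\beta\in\lE^{-s}.
\end{equation}
\end{proposition}

\begin{proof}
We may assume that $\beta$ is real. Then the two terms of \eqref{piece} at $t=0$ are its real and imaginary parts. Hence, for every $h_0$,
\begin{equation}\label{LP}
\|\beta\|^2_{\lE^{-s}}\le C\sum_{h\le h_0}h^{2s}a_h^2+C_{h_0}\|\beta\|^2_{\lE^{-s-1}},
\end{equation}
with $C$ independent of $h_0$. Let $\tilde\kappa\in C_c^\infty(0,T)$ be equal to $1$ near $\overline J$. The kernel of $\psi_j(hD_t)$ decreases rapidly on the scale $h$, so that
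$$
\|\psi_j(hD_t)((1-\tilde\kappa)\bar u)\|_{L^2(J\times\omega)}=O(h^\infty)\|\beta\|_{\lE^{-s}} .
$$
From \eqref{dy}, \eqref{bh} and Plancherel's theorem we get
$$
\sum_{h\le h_0}h^{2s}a_h^2\le C\|\tilde\kappa\bar u\|^2_{H^{\alpha-s}(\R;L^2(\omega))}+Ch_0^2\|\beta\|^2_{\lE^{-s}} .
$$
For small $h_0$ the last term is absorbed by the left-hand side of \eqref{LP}.
\end{proof}

\begin{theorem}\label{strong}
Assume {\rm (S), (O)} and {\rm (M)}. Let $T>T_0$ and $0\le s\le\min(\alpha,1)$. Then there is $C$ such that
\begin{equation}\label{strong-ineq}
\|\beta_0\|_{X^{-s}}+\|\beta_1\|_{X^{-s-1}}\le C\Big\|\int u_\nu\,d\mu\Big\|_{H^{\alpha-s}(0,T;L^2(\omega))},\qquad\beta\in\lE^{-s}.
\end{equation}
\end{theorem}

\begin{proof}
Otherwise there are data $\beta^n$ of norm one in $\lE^{-s}$ for which the right-hand side tends to zero. Let $\beta$ be a weak limit of a subsequence. The corresponding average vanishes in $(0,T)\times\omega$. As $0\in\supp\mu$, Theorem \ref{uc} shows that $u_0$ vanishes there as well. Applying (O) to the regularisations of $u_0$ in time, we find $\beta=0$. By compactness the subsequence tends to zero in $\lE^{-s-1}$, which contradicts \eqref{weak-ineq}.
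\end{proof}

\begin{corollary}\label{control}
Under the same assumptions let $\alpha\le1$. For all $(y^0,y^1)$ and $(z^0,z^1)$ in $X^{1+\alpha}\times X^\alpha$ there is $f\in L^2((0,T)\times\omega)$ such that the solutions of
$$
P_\nu y_\nu=1_\omega f,\qquad y_\nu|_{\partial\Omega}=0,\qquad(y_\nu,\partial_ty_\nu)(0)=(y^0,y^1)
$$
satisfy $(\bar y,\partial_t\bar y)(T)=(z^0,z^1)$.
\end{corollary}

\begin{proof}
The free evolutions preserve $X^{1+\alpha}\times X^\alpha$, uniformly in $\nu$, so we may take $y^0=y^1=0$. For $\beta\in\lE^0$, Duhamel's formula gives
$$
\langle\beta_0,\partial_t\bar y(T)\rangle+\langle\beta_1,\bar y(T)\rangle=\int_0^T\!\!\int_\omega f(T-t,x)\,\bar u(t,x)\,dx\,dt .
$$
By \eqref{strong-ineq} with $s=\alpha$, the functional $\bar u\mapsto\langle\beta_0,z^1\rangle+\langle\beta_1,z^0\rangle$ is well defined and bounded in the norm of $L^2((0,T)\times\omega)$. The Riesz theorem provides $f$.
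\end{proof}

\begin{remark}\label{rem-wave}
We comment on the scope of these results.
\begin{itemize}
\item Condition (M) holds for the uniform law ($\alpha=1$), for all beta laws, and for the Cantor measure ($\alpha=\log2/\log3$). It holds with $\alpha=0$ whenever $\mu$ has an atom at $0$, however small. No condition is imposed on $\mu$ away from $0$.
\item Condition (S) is invariant under $\nu\mapsto1-\nu$. So it suffices that either the fastest or the slowest component be observable, with (M) at the corresponding end.
\item The exponent is optimal. Take $P_\nu=\partial_{tt}-(1+\nu)\Delta$, and $d\mu$ proportional to $(\nu(1-\nu))^{\alpha-1}d\nu$ with $\alpha>0$. For $\beta_1=0$ we have $\bar u=\Phi(t\sqrt{-\Delta})\beta_0$, where $\Phi(z)=\int\cos(z\sqrt{1+\nu})\,d\mu$ and all its derivatives are $O(z^{-\alpha})$. Let $\beta_0=e^{ix_1/h}\varphi$ with $0\ne\varphi\in C_c^\infty(\Omega\setminus\overline\omega)$. Then $\bar u$ vanishes on $\omega$ during a fixed initial time. Hence its norm in $H^r(0,T;L^2(\omega))$ is $O(h^{\alpha-r})$, whereas $\|\beta_0\|_{X^{-s}}\asymp h^s$. An estimate between these norms therefore requires $r+s\ge\alpha$. The same example shows that no finite loss suffices for a density in $C_c^\infty(0,1)$.
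\end{itemize}
\end{remark}

\section{Observation of the Schr\"odinger equation with a distributed parameter}\label{sec-schr}

In this section $m_\nu=1$, and conditions (S) and (O) refer to the wave operators $\partial_{tt}+\lA_\nu$. We begin with uniqueness, which we prove for the heat equation at the same time.

\begin{proposition}\label{uc2}
Assume {\rm (S)}. Let $\mu$ be arbitrary, $T>0$ and $\beta\in X^{-2}$. Let $\phi_\nu=e^{it\lA_\nu}\beta$ or $\phi_\nu=e^{-t\lA_\nu}\beta$. If $\bar\phi=0$ in $(0,T)\times\omega$, then $\beta=0$.
\end{proposition}

\begin{proof}
For $\varphi\in C_c^\infty(\omega\cap\Omega)$ define measures $\pi_\nu$ on $(0,\infty)$ by $\int g\,d\pi_\nu=\langle g(\lA_\nu)\beta,\varphi\rangle$. Their total variations are uniformly bounded. The function $z\mapsto\int e^{-z\lambda}d\bar\pi(\lambda)$ is holomorphic for $\operatorname{Re}z>0$ and continuous up to the imaginary axis. It vanishes on a real or on an imaginary segment, so $\bar\pi=0$. Consequently the average of the waves $\cos(t\sqrt{\lA_\nu})\beta$ vanishes on $\omega$ for all $t$.

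Fix $\nu\in\supp\mu$. By Theorem \ref{uc}, $\cos(t\sqrt{\lA_\nu})\beta$ vanishes on $\omega$ for all $t$, so $\pi_\nu=0$ for every $\varphi$. Thus the projection of $\beta$ onto each eigenspace of $\lA_\nu$ vanishes on $\omega$. By elliptic unique continuation \cite[Section 17.2]{Hor}, it vanishes in $\Omega$.
\end{proof}

By duality, both equations are approximately controllable in average in $L^2(\Omega)$, in any time and for every law. For the Schr\"odinger equation more is true.

\begin{theorem}\label{schr}
Assume {\rm (S), (O)} and {\rm (M)}, with $\alpha\le3/2$. For every $T>0$ there is $C$ such that
\begin{equation}\label{schr-ineq}
\|\beta\|^2_{X^{-\alpha-1/2}}\le C\int_0^T\!\!\int_\omega\Big|\int e^{it\lA_\nu}\beta\,d\mu\Big|^2dx\,dt,\qquad\beta\in L^2(\Omega).
\end{equation}
Consequently, the equations $i\partial_ty_\nu-\lA_\nu y_\nu=1_\omega f$ are exactly controllable in average in $X^{\alpha+1/2}$, in any time, by controls in $L^2$.
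\end{theorem}

\begin{proof}
Let $s=\alpha+\frac12$, $\phi_\nu(t)=e^{it\lA_\nu}\beta$ and $u_\nu(r)=\cos(r\sqrt{\lA_\nu})\beta$. We apply Lemma \ref{dyadic} to $u_\nu$, with some interval $J\Subset(0,\infty)$ of the wave time $r$. The spectral theorem gives
$$
\psi_j(hD_r)\bar u(r)=\int_\R k(r,t)\bar\phi(t)\,dt,\qquad k(r,t)=\frac1{4\pi}\int_0^\infty e^{ir\sqrt\lambda-it\lambda}\psi_j(h\sqrt\lambda)\,d\lambda ,
$$
because the kernel $k$ does not depend on $\nu$. In the variable $\xi=h\sqrt\lambda$, the phase has derivative $h^{-2}(hr-2t\xi)$. For $r\in J$, $t\notin(0,T)$ and small $h$, its modulus is at least $C^{-1}h^{-2}(h+|t|)$. For such $r$ and $t$, integration by parts yields
$$
|k|+|\partial_tk|\le C_Nh^{-4}\Big(\frac{h^2}{h+|t|}\Big)^N .
$$
The function $\bar\phi$ has a primitive in time which is bounded in $L^2(\Omega)$ by $C\|\beta\|_{X^{-2}}$. Hence the times $t\notin(0,T)$ contribute $O(h^\infty)\|\beta\|_{X^{-s}}$.

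Let $g=1_{(0,T)\times\omega}\bar\phi$. On $\omega$, the times $t\in(0,T)$ contribute
$$
\frac1{2\pi}\int_0^\infty e^{ir\tau}\psi_j(h\tau)\hat g(\tau^2)\,\tau\,d\tau .
$$
By Plancherel's theorem, the square of its norm in $L^2(\R\times\omega)$ is at most $Ch^{-1}\gamma_h$, where
$$
\gamma_h=\int_{1/4\le h^2\lambda\le4}\|\hat g(\lambda)\|_{L^2(\omega)}^2\,d\lambda,\qquad\sum_h\gamma_h\le C\|g\|_{L^2}^2 .
$$
Now \eqref{dy} and \eqref{bh} give $h^{2s}a_h^2\le C\gamma_h+Ch^2\|\beta\|_{X^{-s}}^2$ for small $h$. Summing as in Proposition \ref{weak}, we get \eqref{schr-ineq} with an additional term $C\|\beta\|^2_{X^{-s-1}}$. This term is removed as in Theorem \ref{strong}, by means of Proposition \ref{uc2}. Controllability follows by the duality argument of Corollary \ref{control}.
\end{proof}

For the uniform law the state space is $X^{3/2}$. Some loss is unavoidable: for $\nu\Delta$ with an absolutely continuous law, exact averaged controllability in $L^2$ fails \cite{BE}.

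\section{Control of the heat equation with a distributed parameter}\label{sec-heat}

\subsection{Lack of averaged null controllability}

We consider the system
\begin{equation}\label{heat-sys}
\begin{split}
\partial_ty_\nu-c(x,\nu)\dv(a(x,\nu)\nabla y_\nu)&=f,\qquad(t,x)\in(0,T)\times\Omega,\\
y_\nu&=0,\qquad(t,x)\in(0,T)\times\partial\Omega,\\
y_\nu(0)&=y^0\in L^2(\Omega),
\end{split}
\end{equation}
with positive scalar coefficients and $f\in L^2((0,T)\times\Omega)$. We write $C_+^\infty$ for the set of strictly positive smooth functions. It is open in a Fr\'echet space, so its residual subsets are dense. Fix $a_0\in C_+^\infty(\Om)$. One of the two coefficients is uncertain, and we denote it by $p$.
\begin{itemize}
\item[(A)] $c=1$ and $p=a$. In this model we put $D_j=\partial_{x_j}$, for $j=1,\dots,d$.
\item[(C)] $a=a_0$ and $p=c$. This is \eqref{question} with $k=1$. In this model we put $D_j=\dv(a_0\nabla)$ for every $j$.
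\end{itemize}
We are going to establish the following strong negation of averaged null controllability.
\begin{itemize}
\item[(N)] For every $T>0$, every ball $U\subset\Omega$ and every $f$ vanishing on $(0,T)\times U$, the relation $\bar y(T)=0$ in $U$ implies $y^0=0$.
\end{itemize}

\begin{theorem}\label{heat}
\leavevmode
\begin{itemize}
\item[a)] There is a residual set of $b\in C_+^\infty(\Om)$ such that, in model {\rm (A)} with $a=a_0+\nu b$, property {\rm (N)} holds for every $\mu$ with infinite support.
\item[b)] Let $\mu$ have infinite support. In each of the models {\rm (A)} and {\rm (C)}, property {\rm (N)} holds for a residual set of $p\in C_+^\infty(\Om\times[0,1])$.
\end{itemize}
\end{theorem}

\begin{remark}
Part a) should be compared with the positive results.
\begin{itemize}
\item For $a_0=b=1$ and the uniform law, the system is null controllable in average from any open set \cite[Theorem 3.1]{LuZ}. This property is thus lost under arbitrarily small smooth changes of $b$.
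\item The coefficients $a_0+\nu b$ satisfy (S) on every $\omega$. By Proposition \ref{uc2}, the system is always approximately controllable in average.
\item Let $\mu$ be uniform, and let $\omega$ satisfy (O) without being dense in $\Omega$. For generic $b$, the wave equations are exactly controllable in average from $\omega$ (Corollary \ref{control}). The heat equations with the same coefficients are not null controllable in average from $\omega$, in any time.
\end{itemize}
\end{remark}

\subsection{Simultaneous control}

We first show that infinitely many components of an affine family cannot be controlled at once, even if $f$ acts everywhere. For the Schr\"odinger operators $\nu\Delta$ a result of this kind is given in \cite{BE}.

\begin{lemma}\label{nosim}
Let $a,b,c\in C_+^\infty(\Om)$, let $y^0$ and $f$ be square integrable, and let $y_z$ solve
$$
\partial_ty_z-c\dv((a+zb)\nabla y_z)=f,\qquad y_z|_{\partial\Omega}=0,\qquad y_z(0)=y^0 .
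$$
If $\dv(b\nabla y_z(T))=0$ in a ball $U$ for infinitely many $z\in[0,1]$, then $y^0=0$.
\end{lemma}

\begin{proof}
We work in $L^2(dx/c)$, with the self-adjoint operators $\lA=-c\dv(a\nabla)$ and $\lB=-c\dv(b\nabla)$. The map $y\mapsto(\partial_ty+(\lA+z\lB)y,\,y(0))$ is affine in $z$. For $\operatorname{Re}z>-\min(a/b)$ it is an isomorphism from $L^2(0,T;H_0^1)\cap H^1(0,T;H^{-1})$ onto $L^2(0,T;H^{-1})\times L^2$. So $y_z(T)$ is holomorphic in that half-plane, and therefore
\begin{equation}\label{imag}
\langle y_{i\sigma}(T),\lB\varphi\rangle=0,\qquad\sigma\in\R,\quad\varphi\in C_c^\infty(U).
\end{equation}
By the energy estimate, $y_{i\sigma}$ is bounded in $C([0,T];L^2)\cap L^2(0,T;H_0^1)$, uniformly in $\sigma$.

Let $\lambda_k>0$ be the distinct eigenvalues of $\lB$, and $\Pi_k$ the corresponding projections. For fixed $k$, the function $v_\sigma=e^{i\sigma\lambda_kt}y_{i\sigma}$ solves
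$$
\partial_tv_\sigma+\lA v_\sigma+i\sigma(\lB-\lambda_k)v_\sigma=e^{i\sigma\lambda_kt}f .
$$
Let $v$ be a weak limit of $v_\sigma$ in $L^2(0,T;H^1_0)$ as $\sigma\to\infty$. Dividing the equation by $\sigma$, we find $v=\Pi_kv$. Applying $\Pi_k$ to it instead, we see that $\Pi_kv_\sigma$ is bounded in $H^1(0,T;L^2)$. As $\Pi_k$ has finite rank, $\Pi_kv_\sigma$ converges uniformly along the subsequence. The right-hand side tends weakly to zero, so $\partial_tv+\Pi_k\lA v=0$ and $v(0)=\Pi_ky^0$. This determines $v$, and hence
$$
e^{i\sigma\lambda_kT}\Pi_ky_{i\sigma}(T)\longrightarrow w_k:=\exp(-T\Pi_k\lA\Pi_k)\Pi_ky^0\qquad\text{as }\sigma\to\infty .
$$
Note that $\sum_k\|w_k\|^2\le\|y^0\|^2$. Since $y_{i\sigma}(T)$ is bounded, the tails of the eigenfunction expansion of \eqref{imag} are uniformly small. It follows that the absolutely convergent series
$$
\sum_ke^{-i\sigma\lambda_kT}\langle w_k,\lB\varphi\rangle
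$$
tends to zero as $\sigma\to\infty$. Multiply it by $e^{i\sigma\lambda_jT}$ and take the mean over $\sigma\in(0,R)$, with $R\to\infty$. This gives $\lambda_j\langle w_j,\varphi\rangle=0$. So the eigenfunction $w_j$ vanishes in $U$, and by unique continuation in $\Omega$. Thus $\Pi_jy^0=0$ for every $j$.
\end{proof}

\subsection{From the average to the components}

A coefficient with one weak singularity, of irrational order, allows one to recover every component from the average.

\begin{lemma}\label{singular}
Let $p^0\in C_+^\infty(\Om\times[0,1])$, let $x^0$ be a point of a ball $U\subset\Omega$, and put $s=x_j-x^0_j$. In model {\rm (A)} or {\rm (C)} take
$$
p(x,\nu)=p^0(x,\nu)+w(\nu)|s|^\gamma ,
$$
where $\gamma>2$ is irrational, $w\ge0$ is smooth, and $\theta(\nu)=w(\nu)/p^0(x^0,\nu)$ is injective. If $f=0$ in $(0,T)\times U$ and $\bar y(T)=0$ in $U$, then $D_jy_\nu(T,x^0)=0$ for $\mu$-almost every $\nu$.
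\end{lemma}

\begin{proof}
Extend $f$ by zero for $t>T$, and write $x=(s,x')$, with $x^0$ as the origin. The coefficients do not depend on $t$, and all their derivatives in $x'$ are of class $C^2$. Apply the interior Schauder estimates \cite[Chapter IV]{Lie} to difference quotients in $(t,x')$. They show that $y_\nu$ and $q_\nu=a\,\partial_sy_\nu$ are $C^1$ functions of $s$, for small $s$, with values in $V=C^\infty(\overline W)$. Here $W$ is a small neighbourhood of $(T,0)$ in the variables $(t,x')$, and all bounds are uniform in $\nu$. The equation takes the form
\begin{equation}\label{ode}
\partial_sy_\nu=\frac{q_\nu}a,\qquad\partial_sq_\nu=\frac{\partial_ty_\nu}c-\dv'(a\nabla'y_\nu).
\end{equation}
We say that a family $z_\nu(s)\in V$ has an expansion of order $M$ if
$$
z_\nu(s)=\sum_{i\gamma+l<M}z_{\nu,i,l}\,s^{i\gamma+l}+O(s^M)\qquad\text{as }s\downarrow0 .
$$
Here $i,l\ge0$ are integers, and the coefficients and the remainder are bounded in each seminorm of $V$, uniformly in $\nu$. As $\gamma$ is irrational, the exponents $i\gamma+l$ are distinct. So the coefficients are unique, and they are measurable in $\nu$.

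The functions $a$, $1/a$ and $1/c$ have expansions of all orders. The functions $y_\nu$ and $q_\nu$ have expansions of order $0$. If they have expansions of order $M$, then so do the right-hand sides of \eqref{ode}, and integration in $s$ gives expansions of order $M+1$. Hence they have expansions of all orders. Being primitives of such functions, they contain no term $s^{i\gamma}$ with $i\ge1$.

Now $pD_jy_\nu$ equals $q_\nu$ in model (A), and $\partial_ty_\nu$ in model (C). So it contains no such term either. On the other hand,
$$
\frac1p=\sum_{i\ge0}\frac{(-w)^is^{i\gamma}}{(p^0)^{i+1}} .
$$
Therefore, at $(t,x')=(T,0)$, the coefficient of $s^{i\gamma}$ in $D_jy_\nu$ is $(-\theta(\nu))^iD_jy_\nu(T,x^0)$. The operator $D_j$ does not depend on $\nu$, so the average of $D_jy_\nu(T)$ vanishes in $U$. Hence
$$
\int\theta(\nu)^iD_jy_\nu(T,x^0)\,d\mu=0,\qquad i\ge0 .
$$
Polynomials in $\theta$ are dense in $C([0,1])$, and the claim follows.
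\end{proof}

Baire's theorem transfers this property to generic smooth coefficients.

\begin{proposition}\label{rigid}
Each class of coefficients in Theorem \ref{heat} contains a residual set with the following property. For every $\mu$, and every $T$, $U$, $f$ as in {\rm (N)}, the relation $\bar y(T)=0$ in $U$ implies
\begin{equation}\label{all}
D_jy_\nu(T)=0\quad\text{in }U,\qquad\text{for all }j\text{ and all }\nu\in\supp\mu .
\end{equation}
\end{proposition}

\begin{proof}
Fix a ball $U\subset\Omega$ with rational radius and rational centre $x^0$, an index $j$, and integers $k\ge0$, $n\ge1$. We regard controls as functions on $(0,n+1)\times\Omega$, extended by zero. Let $\lF$ be the set of positive $p\in C^2(\Om\times[0,1])$ for which there exist $\mu$, $T$, $y^0$ and $f$ such that
\begin{equation}\label{bounds}
1/n\le T\le n,\qquad\|y^0\|_{L^2}\le n,\qquad\|f\|_{L^2}\le n,
\end{equation}
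$f$ vanishes on $(0,n+1)\times U$, $\bar y(T)=0$ in $U$, and
$$
\Big|\int\nu^kD_jy_\nu(T,x^0)\,d\mu\Big|\ge\frac1n .
$$

The set $\lF$ is closed among positive functions in $C^2$. Indeed, let $p_i\in\lF$ tend to $p>0$. Along a subsequence the times converge, and the measures, initial data and controls converge weakly. Whenever $\nu_i\to\nu$, the solutions with index $i$ and parameter $\nu_i$ converge weakly to the limit solution with parameter $\nu$. By the interior Schauder estimates they converge, with two space derivatives, locally uniformly in $(0,n+1)\times U$. This convergence is therefore uniform in $\nu$, and all the conditions pass to the limit.

Suppose that $\lF$ contains a neighbourhood of some $p^0$ in the given class of smooth coefficients. Then, for some $N\ge2$, it contains all members of the class that are close to $p^0$ in $C^N$. Take an irrational $\gamma>N$. Put $w=\eps\nu$ in the affine class, and $w=\eps\nu p^0(x^0,\nu)$ in the other two. In all cases $w(\nu)/p^0(x^0,\nu)$ is injective. The function $|s|^\gamma$ is a $C^N$ limit of smooth functions, and $\lF$ is closed. So $p^0+w(\nu)|s|^\gamma\in\lF$ for small $\eps>0$, which contradicts Lemma \ref{singular}.

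We have thus obtained countably many closed nowhere dense subsets of the class. Take a coefficient outside their union, and suppose that $\bar y(T)=0$ in an arbitrary ball $U$, on which $f$ vanishes. Then all moments $\int\nu^kD_jy_\nu(T,x)\,d\mu$ vanish at all rational points $x\in U$. Since $D_jy_\nu(T,x)$ is continuous in $(\nu,x)$, we get \eqref{all}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{heat}]
a) Let $b$ belong to the residual set of Proposition \ref{rigid}. If $\bar y(T)=0$ in $U$, then $\nabla y_\nu(T)=0$ in $U$ for infinitely many $\nu$. Lemma \ref{nosim} gives $y^0=0$.

b) By Proposition \ref{rigid}, it suffices to show that for generic $p$ the relation \eqref{all} implies $y^0=0$. Fix a rational ball $U$, an integer $n$ and an element $e$ of an orthonormal basis of $L^2(\Omega)$. Let $\lF'$ be the set of positive $p\in C^2(\Om\times[0,1])$ for which there exist $T$, $y^0$ and $f$ satisfying \eqref{bounds}, $|\langle y^0,e\rangle|\ge1/n$, and \eqref{all} in the sense of distributions. By weak compactness, $\lF'$ is closed.

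Suppose that $\lF'$ contains a neighbourhood of some $p^0$ in $C_+^\infty$. Let $\nu_*$ be an accumulation point of $\supp\mu$. As above, $\lF'$ contains
$$
p(x,\nu)=p^0(x,\nu)+\eps|\nu-\nu_*|^\gamma p^0(x,\nu_*)
$$
for some $\eps>0$ and some large irrational $\gamma$. Take the corresponding $T$, $y^0$ and $f$. For $\varphi\in C_c^\infty(U)$ let $H(\nu,z)=\langle D_jy(T),\varphi\rangle$, where $y$ is the solution with these data and with the coefficient $p^0(\cdot,\nu)+zp^0(\cdot,\nu_*)$. The solution depends holomorphically on a coefficient in $C^1(\Om)$ with positive real part, by the argument at the beginning of the proof of Lemma \ref{nosim}. So $H$ is smooth, and holomorphic in $z$ near $[0,1]$.

By \eqref{all}, $H(\nu,\eps|\nu-\nu_*|^\gamma)$ vanishes along a sequence which tends to $\nu_*$ from one side. Taylor's formula expands this function in the distinct powers $|\nu-\nu_*|^{i\gamma+l}$, and all the coefficients must vanish. Those with $l=0$ give $\partial_z^iH(\nu_*,0)=0$ for all $i$. Hence $H(\nu_*,z)=0$ for all $z\in[0,1]$, all $j$ and all $\varphi$.

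We now apply Lemma \ref{nosim}. In model (A) we take $c=1$ and $a=b=p^0(\cdot,\nu_*)$. In model (C) we take $c=p^0(\cdot,\nu_*)$ and $a=b=a_0$. It gives $y^0=0$, contrary to $|\langle y^0,e\rangle|\ge1/n$. So the countably many sets $\lF'$ are nowhere dense in $C_+^\infty$, which completes the proof.
\end{proof}

\section{Conclusion}

When the coefficients depend on both the position and a continuous parameter, averaging affects hyperbolic and parabolic equations in opposite ways. For waves, the average retains the observability of an extreme component, at a price fixed by the local dimension of the law at that end. For the heat equation, a vanishing average generically imposes a separate constraint on every component, and one control cannot meet infinitely many of them.

Several questions remain open. Sections \ref{sec-wave} and \ref{sec-schr} use the affine dependence on $\nu$ inside the observation region. Since the law is arbitrary, a monotone change of the parameter is harmless, but a general $c(x,\nu)$ in \eqref{question} with $k=2$ is not covered. Neither are several independent parameters, nor the boundary controls considered in \cite{AC}.

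The proof of Theorem \ref{heat} relies on the possibility of approximating weakly singular coefficients by smooth ones. It gives no information on real analytic coefficients. It would be interesting to know whether some non-commuting analytic family of heat equations, with a uniformly distributed parameter, is null controllable in average from a proper subdomain.

\begin{thebibliography}{00}

\bibitem{AC} {\sc M.\,Abdelli and C.\,Castro}, Numerical approximation of the averaged controllability for the wave equation with unknown velocity of propagation. {\it ESAIM: COCV} {\bf 27} (2021) 64.

\bibitem{BE} {\sc J.\,A.\,B\'arcena-Petisco and F.\,Et-Tahri}, Averaged controllability of the random Schr\"odinger equation with diffusivity following absolutely continuous distributions. arXiv:2503.04465.

\bibitem{BZ} {\sc J.\,A.\,B\'arcena-Petisco and E.\,Zuazua}, Averaged dynamics and control for heat equations with random diffusion. {\it Systems Control Lett.} {\bf 158} (2021) 105055.

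\bibitem{BLR} {\sc C.\,Bardos, G.\,Lebeau and J.\,Rauch}, Sharp sufficient conditions for the observation, control, and stabilization of waves from the boundary. {\it SIAM J. Control Optim.} {\bf 30} (1992) 1024--1065.

\bibitem{CGM} {\sc J.\,Coulson, B.\,Gharesifard and A.-R.\,Mansouri}, On average controllability of random heat equations with arbitrarily distributed diffusivity. {\it Automatica} {\bf 103} (2019) 46--52.

\bibitem{Hor} {\sc L.\,H\"ormander}, {\it The Analysis of Linear Partial Differential Operators I, III}. Springer, 1983, 1985.

\bibitem{HL} {\sc F.\,Huang and Z.\,Liu}, A counterexample to single-control null controllability of stochastic heat equations. arXiv:2611.34337.

\bibitem{L} {\sc M.\,Lazar}, Stability of observations of partial differential equations under uncertain perturbations. {\it ESAIM: COCV} {\bf 24} (2018) 45--61; arXiv preprint, 2015.

\bibitem{LZ} {\sc M.\,Lazar and E.\,Zuazua}, Averaged control and observation of parameter-depending wave equations. {\it C. R. Acad. Sci. Paris, Ser. I} {\bf 352} (2014) 497--502.

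\bibitem{Leb} {\sc G.\,Lebeau}, Contr\^ole de l'\'equation de Schr\"odinger. {\it J. Math. Pures Appl.} {\bf 71} (1992) 267--291.

\bibitem{Lie} {\sc G.\,M.\,Lieberman}, {\it Second Order Parabolic Differential Equations}. World Scientific, 1996.

\bibitem{LoZ} {\sc J.\,Loh\'eac and E.\,Zuazua}, Averaged controllability of parameter dependent conservative semigroups. {\it J. Differential Equations} {\bf 262} (2017) 1540--1574.

\bibitem{LuZ} {\sc Q.\,L\"u and E.\,Zuazua}, Averaged controllability for random evolution partial differential equations. {\it J. Math. Pures Appl.} {\bf 105} (2016) 367--414; arXiv:1501.05102.

\bibitem{Niu} {\sc J.\,Niu}, Simultaneous control of wave systems. arXiv:2002.08060.

\bibitem{Rus} {\sc D.\,L.\,Russell}, A unified boundary controllability theory for hyperbolic and parabolic partial differential equations. {\it Studies in Appl. Math.} {\bf 52} (1973) 189--211.

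\bibitem{SG} {\sc I.\,E.\,Segal and R.\,W.\,Goodman}, Anti-locality of certain Lorentz-invariant operators. {\it J. Math. Mech.} {\bf 14} (1965) 629--638.

\bibitem{Z1} {\sc E.\,Zuazua}, Averaged control. {\it Automatica} {\bf 50} (2014) 3077--3087.

\bibitem{Z2} {\sc E.\,Zuazua}, Stable observation of additive superpositions of partial differential equations. {\it Systems Control Lett.} {\bf 93} (2016) 21--29.

\end{thebibliography}
\end{document}
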